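\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[lemma]{Problem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ima}{im}
\newcommand{\inv}{^{-1}}

\title{The Partial Inner Automorphism Monoid\\ of the Endomorphism Monoid of a $G$-Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all elements of the partial inner automorphism monoid of $\End_G(X)$, where $G$ is any finite group and $X$ is any $G$-set, finite or infinite. The result contains the known description for the full transformation monoid. It also extends, completes and corrects the description for finite sets acted on by abelian groups.

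Our starting point is a normal form valid in every semigroup, which also settles the case of vector spaces. We finish with a negative answer to a question on residual finiteness, and with some problems.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M10, 20M18, 20M20.
\end{abstract}

\section{Introduction}

Let $S$ be a semigroup and let $g,h\in S^1$. The rule $a\mapsto hag$ defines an isomorphism $\phi_{g,h}$ from the subsemigroup of elements fixed on both sides by $gh$ onto the subsemigroup of elements fixed on both sides by $hg$. These maps generate the \emph{partial inner automorphism monoid} $\Inn(S)$, introduced by J.~Ara\'ujo, W.~Bentz, M.~Kinyon, J.~Konieczny, A.~Malheiro and V.~Mercier \cite{Inn}. It grew out of the natural conjugacy relation defined by Konieczny \cite{Ko18} and developed in \cite{Conj}. For inverse semigroups, maps of this kind go back to G.~B.~Preston \cite{Preston}; see also \cite{KS}.

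Since $\Inn(S)$ is given by generators, it is not easy to say what its elements are. For the full transformation monoid $T(X)$ this was done in \cite[Thms.~5.8, 5.9]{Inn}, with different answers for finite and infinite $X$. The same paper goes on to the monoid $\End_G(X)$ of equivariant transformations of a $G$-set, whose generation properties and Green's relations are studied in \cite{CR,RL}. For $G$ finite abelian and $X$ finite, \cite[Thm.~6.13]{Inn} presents $\Inn(\End_G(X))$ as the submonoid generated by certain elements inside a larger monoid. That submonoid is not determined there, and nonabelian groups are left as \cite[Problem~7.7]{Inn}.

Our main result, Theorem~\ref{t:main}, is an exact description of $\Inn(\End_G(X))$ for every finite group $G$ and every $G$-set $X$. As a group acting on a finite set acts through a finite quotient, it covers all finite $G$-sets for all groups $G$. Following \cite{Inn}, we represent a partial inner automorphism by a bijection $\alpha$ between two subsets of $X$ and a bijection $\beta$ between two partitions of $X$. We decide which subsets and partitions occur, which bijections between them occur, and when two choices of $(\alpha,\beta)$ give the same map. The last point is needed even for abelian groups, where \cite[Thms.~6.8, 6.13]{Inn} do not hold as stated (Remark~\ref{r:correction}).

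The first point takes most of the work. We pass to a smallest retract of $X$ compatible with the given subset and partition, and show that the orbits left outside this retract govern the answer. The retract is an analogue of the core of a graph \cite{HN}. The use of left-over orbits develops the constructions in the proofs of \cite[Thms.~5.8, 5.9]{Inn}. For infinite $X$ a condition on cardinals appears, which has no counterpart in $T(X)$.

Notation is fixed in \S\ref{s:prelim}. In \S\ref{s:normal}, we give a normal form for the elements of $\Inn(S)$ and apply it to the endomorphism monoid of an arbitrary algebra. The main theorem is proved in \S\ref{s:G}. In \S\ref{s:V}, we treat vector spaces of any dimension; the finite dimensional case is \cite[Problem~7.9]{Inn}. In \S\ref{s:problems}, we answer \cite[Problem~7.3]{Inn} and pose some questions.

\section{Preliminaries}\label{s:prelim}

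All maps are written on the right and composed from left to right. For a semigroup $S$ and $p\in S^1$, put
\[
D_p=\{a\in S: pa=a=ap\}\,.
\]
Thus $\phi_{g,h}$ has domain $D_{gh}$, and $\phi_{q,1}$ is the identity map of $D_q$. The following is the only result from \cite{Inn} on which our proofs depend.

\begin{prop}[{\cite[Thm.~3.2, Prop.~3.6]{Inn}}]\label{p:basic}
For $g,h,g',h'\in S^1$, the map $\phi_{g,h}:D_{gh}\to D_{hg}$ is an isomorphism with inverse $\phi_{h,g}$, and $\phi_{g,h}\phi_{g',h'}\subseteq\phi_{gg',h'h}$.
\end{prop}

Let $A$ be a nonempty algebra. A \emph{pair} $(P,I)$ consists of a congruence $P$ on $A$ and a subalgebra $I$, possibly empty. We write $[x]_P$, or just $[x]$, for the block of $x$, and set
\[
D_{P,I}=\{t\in\End(A): P\subseteq\ker t,\ \ima t\subseteq I\}\,.
\]
If $t$ is constant on a block $B$, then $Bt$ denotes its value there. In this way $D_{P,I}$ is identified with the set of homomorphisms $A/P\to I$. Note that $D_{P,I}\cap D_{P',I'}=D_{P\vee P',I\cap I'}$.

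We call $(P,I)$ \emph{closed} if $D_{P,I}$ is nonempty, $P$ is the intersection of the kernels of its members, and $I$ is generated by their images. Each nonempty set $D_{P,I}$ comes from exactly one closed pair, obtained by taking that intersection and that subalgebra. It is immediate that, for a closed pair $(P,I)$ and any pair $(P',I')$,
\begin{equation}\label{e:closed}
D_{P,I}\subseteq D_{P',I'}\iff P'\subseteq P\text{ and }I\subseteq I'\,.
\end{equation}

An \emph{isomorphism of pairs} $(\alpha,\beta):(P,I)\to(P',I')$ consists of isomorphisms $\alpha:I\to I'$ and $\beta:A/P\to A/P'$ with $[i]_P\beta=[i\alpha]_{P'}$ for all $i\in I$. As in \cite[Thm.~5.6]{Inn}, it gives a bijection
\[
\Phi_{\alpha,\beta}:D_{P,I}\to D_{P',I'}\,,\qquad x(t\Phi_{\alpha,\beta})=\big(([x]_{P'}\beta\inv)t\big)\alpha\,.
\]
The assignment $(\alpha,\beta)\mapsto\Phi_{\alpha,\beta}$ respects composition and inverses. Closedness depends only on the isomorphism types of $A/P$ and $I$, so a pair isomorphic to a closed pair is closed.

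We say that $(\alpha,\beta)$ \emph{lifts} if there are $g,h\in\End(A)$ such that
\begin{equation}\label{e:lift}
g|_I=\alpha,\quad h|_{I'}=\alpha\inv,\quad [xg]_{P'}=[x]_P\beta,\quad [xh]_P=[x]_{P'}\beta\inv\qquad(x\in A)\,.
\end{equation}

\section{A normal form for partial inner automorphisms}\label{s:normal}

Let $S$ be a semigroup. For $g,h,q\in S^1$, define
\[
E(g,h,q)=\{a\in D_{gh}: hag\in D_q\}\,.
\]
For $a\in D_{gh}$, the equations $qhag=hag$ and $qha=ha$ are equivalent: multiply on the right by $h$, or by $g$. Dually, $hagq=hag$ is equivalent to $agq=ag$. Hence
\begin{equation}\label{e:E}
E(g,h,q)=\{a\in D_{gh}: qha=ha,\ agq=ag\}\,.
\end{equation}
An \emph{inner domain} is an intersection of finitely many sets $E(g,h,q)$. For instance, $D_p=E(1,1,p)$ is one.

\begin{theorem}\label{t:normal}
For any semigroup $S$, the elements of $\Inn(S)$ are precisely the restrictions $\phi_{g,h}|_D$, where $g,h\in S^1$ and $D$ is an inner domain contained in $D_{gh}$.
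\end{theorem}
\begin{proof}
The product $\phi_{g,h}\phi_{q,1}\phi_{h,g}$ is the identity map of $E(g,h,q)$. So $\Inn(S)$ contains the identity map of every inner domain, and hence all the stated restrictions.

The generators are closed under inversion, so every element of $\Inn(S)$ is a product of them. Suppose that $\psi=\phi_{g,h}|_D$ has the stated form. By Proposition~\ref{p:basic}, $\psi\phi_{g',h'}$ is a restriction of $\phi_{gg',h'h}$, and its domain is $D\cap E(g,h,g'h')$. The result follows by induction on the length of the product.
\end{proof}

Now let $S=\End(A)$. For a pair $(P,I)$, let $M(P,I)$ be the set of $u\in S$ that fix $I$ pointwise and map every block of $P$ into itself.

\begin{lemma}\label{l:test}
Every inner domain of $\End(A)$ has the form $D_{P,I}$. If $(P,I)$ is closed, then $D_{P,I}\subseteq D_u$ if and only if $u\in M(P,I)$. Moreover, $D_{P,I}\subseteq E(g,h,q)$ if and only if
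\begin{equation}\label{e:test}
gh\in M(P,I),\qquad igq=ig\quad(i\in I),\qquad (xh,xqh)\in P\quad(x\in A)\,,
\end{equation}
and in that case $gqh\in M(P,I)$.
\end{lemma}
\begin{proof}
Let $u,v\in S$. The equation $au=av$ says that $\ima a$ lies in the subalgebra on which $u$ and $v$ agree. The equation $ua=va$ says that $\ker a$ contains the congruence generated by all $(xu,xv)$. Together with \eqref{e:E} and \eqref{e:closed}, this gives everything except the last claim. For that, note that $igqh=igh=i$, and that $xgqh$, $xgh$ and $x$ lie in one block.
\end{proof}

A triple $(g,h,q)$ satisfying \eqref{e:test} will be called a \emph{test} for $(P,I)$.

\begin{theorem}\label{t:algebra}
For any nonempty algebra $A$, the nonempty elements of $\Inn(\End(A))$ are precisely the maps $\Phi_{\alpha,\beta}$, where $(\alpha,\beta):(P,I)\to(P',I')$ is an isomorphism of closed pairs that lifts and $D_{P,I}$ is an inner domain.
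\end{theorem}
\begin{proof}
If \eqref{e:lift} holds, then $gh\in M(P,I)$ and $t\Phi_{\alpha,\beta}=htg$ for $t\in D_{P,I}$. So $\Phi_{\alpha,\beta}=\phi_{g,h}|_{D_{P,I}}$, and by Theorem~\ref{t:normal} the stated maps lie in $\Inn(\End(A))$.

Conversely, a nonempty element has the form $\phi_{g,h}|_{D_{P,I}}$, where $(P,I)$ is closed and $D_{P,I}$ is an inner domain. By Lemma~\ref{l:test}, $gh\in M(P,I)$. Put $I'=Ig$ and $P'=\{(x,y):(xh,yh)\in P\}$. Then $\alpha=g|_I$ is an isomorphism onto $I'$ with inverse $h|_{I'}$. The homomorphism $A/P'\to A/P$, $[x]_{P'}\mapsto[xh]_P$, is injective by the definition of $P'$, and it sends $[xg]_{P'}$ to $[x]_P$. It is therefore an isomorphism. If $\beta$ is its inverse, then $(\alpha,\beta)$ is an isomorphism of pairs satisfying \eqref{e:lift}.
\end{proof}

\section{The partial inner automorphism monoid of the endomorphism monoid of a $G$-set}\label{s:G}

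In this section $G$ is a finite group, $X$ is a nonempty left $G$-set of any cardinality, and $S=\End_G(X)$. We regard $X$ as a unary algebra, so that a pair consists of an invariant equivalence relation and an invariant subset. The stabilizer of a point $x$ is $G_x$, and the setwise stabilizer of a block $B$ is $G_B$. We constantly use the standard fact that a $G$-map is specified by choosing, for one point $x$ of each orbit, an arbitrary image $y$ with $G_x\le G_y$.

We begin by recognizing the closed pairs. Let $Y$ and $J$ be $G$-sets and let $R$ be an invariant equivalence relation on $Y$. Write $\Hom(R,J)$ for the set of $G$-maps $Y\to J$ that are constant on the blocks of $R$. If this set is nonempty, let $R^J$ be the intersection of the kernels of its members. Then $\Hom(R^J,J)=\Hom(R,J)$, and so $(R^J)^J=R^J$. For a block $B$, put
\[
J_B=\{j\in J: G_B\le G_j\}\,.
\]
The next lemma extends the two merging rules of \cite[Lem.~6.2]{Inn}.

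\begin{lemma}\label{l:closure}
The set $\Hom(R,J)$ is nonempty if and only if every $J_B$ is nonempty. In that case the images of its members have union $\bigcup_B J_B$, and two blocks $B,C$ of $R$ lie in one block of $R^J$ if and only if
\begin{itemize}
\item[\textup{(i)}] $C=kB$ for some $k\in G$ that fixes $J_B$ pointwise, or
\item[\textup{(ii)}] $J_B=J_C$ and this set has one element.
\end{itemize}
\end{lemma}
\begin{proof}
A member $f$ of $\Hom(R,J)$ amounts to a free choice of $Bf\in J_B$ for one block $B$ in each orbit of blocks. If $C=kB$, then $Cf=k(Bf)$. If $B$ and $C$ are in different orbits, then $(Bf,Cf)$ ranges over all of $J_B\times J_C$.
\end{proof}

Thus $(P,I)$ is closed exactly when the sets $I_B$ are nonempty and cover $I$, and no two distinct blocks satisfy (i) or (ii) with $J=I$.

For a block $B$, let $\mu(B)$ be the set of maximal members of $\{G_x:x\in B\}$. An isomorphism of pairs $(\alpha,\beta)$ is \emph{strict} if $\mu(B\beta)=\mu(B)$ for all blocks $B$.

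\begin{lemma}\label{l:strict}
An isomorphism of pairs lifts if and only if it is strict.
\end{lemma}
\begin{proof}
Suppose that \eqref{e:lift} holds. Then $g$ maps $B$ into $B\beta$ and $h$ maps $B\beta$ into $B$. So each point stabilizer occurring in one of these blocks is contained in a point stabilizer occurring in the other, and $\mu(B)=\mu(B\beta)$.

Conversely, let $(\alpha,\beta)$ be strict. Let $g$ agree with $\alpha$ on $I$. For a representative $x$ of each remaining orbit, choose $xg\in[x]_P\beta$ with $G_x\le G_{xg}$, and extend equivariantly. Defining $h$ in the same way from $(\alpha\inv,\beta\inv)$, we obtain \eqref{e:lift}.
\end{proof}

An automorphism $(\alpha,\beta)$ of a closed pair $(P,I)$ is a \emph{local translation} if, for every block $B$, there is $k\in G$ such that $B\beta=kB$ and $i\alpha=ki$ for all $i\in I_B$.

\begin{lemma}\label{l:kernel}
Let $(\alpha,\beta)$ be an automorphism of a closed pair $(P,I)$. Then $\Phi_{\alpha,\beta}$ is the identity map of $D_{P,I}$ if and only if $(\alpha,\beta)$ is a local translation.
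\end{lemma}
\begin{proof}
The map $\Phi_{\alpha,\beta}$ is the identity if and only if $(Bt)\alpha=(B\beta)t$ for all blocks $B$ and all $t\in D_{P,I}$. If $B\beta=kB$, this condition at $B$ says that $i\alpha=ki$ for all $i\in I_B$. Suppose that $B\beta$ is not in the orbit of $B$. Then $Bt$ and $(B\beta)t$ range independently over $I_B=I_{B\beta}$, so the condition forces $|I_B|=1$. But then $B$ and $B\beta$ satisfy Lemma~\ref{l:closure}(ii), contrary to closedness.
\end{proof}

It remains to find the inner domains. Until Theorem~\ref{t:main}, we fix a closed pair $(P,I)$.

\begin{defi}
A \emph{core} of $(P,I)$ is an invariant set $Y$, with $I\subseteq Y\subseteq X$, such that
\begin{itemize}
\item[(C1)] for each $x\in X$ there is $y\in[x]\cap Y$ with $G_x\le G_y$;
\item[(C2)] if $y\in Y\setminus I$, $y'\in[y]\cap Y$ and $G_y\le G_{y'}$, then $y'\in Gy$, and hence $G_y=G_{y'}$.
\end{itemize}
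\end{defi}

\begin{lemma}
The pair $(P,I)$ has a core.
\end{lemma}
\begin{proof}
Let $\Omega$ consist of all $(B,H)$, where $B$ is a block, $H\in\mu(B)$, and no point of $B\cap I$ has stabilizer $H$. The group acts on $\Omega$ by $k(B,H)=(kB,kHk\inv)$. For each orbit on $\Omega$, choose one point $y$ with $([y],G_y)$ in that orbit. Let $Y$ be the union of $I$ and the orbits $Gy$ of the chosen points.

For every block $B$, each member of $\mu(B)$ is the stabilizer of a point of $B\cap Y$, which gives (C1). In the situation of (C2) we have $([y],G_y)\in\Omega$. Hence $G_{y'}=G_y$ by maximality, and so $y'\notin I$. Since $([y'],G_{y'})=([y],G_y)$, the points $y$ and $y'$ lie in the same chosen orbit.
\end{proof}

Fix a core $Y$ and let $Q$ be the restriction of $P$ to $Y$. By (C1), there is an idempotent $e\in M(P,I)$ with image $Y$. Every $t\in D_{P,I}$ satisfies $t=et$, and so
\begin{equation}\label{e:core}
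D_{P,I}=\{ef: f\in\Hom(Q,I)\}\qquad\text{and}\qquad Q^I=Q\,.
\end{equation}
For $H\le G$, let $m_X(H)$ and $m_Y(H)$ be the numbers of orbits isomorphic to $G/H$ in $X$ and in $Y$. The number of \emph{spare orbits} of type $H$ is
\[
s(H)=\begin{cases} m_X(H)-m_Y(H)&\text{if $m_X(H)$ is finite,}\\ m_X(H)&\text{otherwise.}\end{cases}
\]
We also need the following notions.
\begin{itemize}
\item An \emph{$H$-link} is a pair $(y,y')\in Q$ with $H\le G_y\cap G_{y'}$.
\item A \emph{twist} is a pair $(y,y')\in Q$ with $y\notin I$ and $G_y=G_{y'}$. By (C2), $y'\in Gy$.
\item A point $y\in Y\setminus I$ is \emph{pinned} if $s(G_y)=0$ and there is no twist $(y,y')$ with $y'\ne y$. The second condition says that $G_y$ is self-normalizing in $G_{[y]}$.
\end{itemize}
Let $J$ be the union of $I$ and the set of pinned points. For a cardinal $\kappa\ge1$, let $R_\kappa$ be the equivalence relation on $Y$ generated by all twists and all $H$-links with $s(H)\ge\kappa$. Both $J$ and $R_\kappa$ are invariant. Since $\Hom(Q,I)\subseteq\Hom(R_\kappa,J)$, it follows from \eqref{e:core} that $R_\kappa^J\subseteq Q$. The relation $R_\kappa^J$ can be read off from Lemma~\ref{l:closure}.

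\begin{defi}\label{d:adm}
The closed pair $(P,I)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $J_B\subseteq I$ for every block $B$ of $Q$;
\item[(A2)] $R_1^J=Q$;
\item[(A3)] for every infinite cardinal $\kappa$, fewer than $\kappa$ blocks of $R_\kappa^J$ fail to be blocks of $Q$.
\end{itemize}
\end{defi}

Condition (A3) is automatic for finite $X$. We will show that $(P,I)$ is admissible if and only if $D_{P,I}$ is an inner domain. In particular, admissibility does not depend on the choice of core. The key to necessity is the following restriction on what a single test can do.

\begin{lemma}\label{l:key}
Let $(g,h,q)$ be a test for $(P,I)$, and for $x\in X$ put $\ell(x)=(xhe,xqhe)$. Then:
\begin{itemize}
\item[\textup{(1)}] $\ell(x)$ is a $G_x$-link, and if $s(G_x)=0$, then $\ell(x)$ is a twist or has equal entries;
\item[\textup{(2)}] $ygq=yg$ for all $y\in J$.
\end{itemize}
\end{lemma}
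\begin{proof}
Let $u\in M(P,I)$ and $y\in Y\setminus I$. Then $yue\in[y]\cap Y$ and $G_y\le G_{yue}$, so $(y,yue)$ is a twist by (C2). Thus $ue$ fixes $I$ pointwise and maps each other orbit of $Y$ onto itself. As orbits are finite, $ue$ permutes $Y$. By Lemma~\ref{l:test}, all this applies to $u=gh$ and to $u=gqh$. In particular, $g$ is injective on $Y$, and so $G_{yg}=G_y$ for all $y\in Y$.

If $s(H)=0$, then the points of $X$ with stabilizer exactly $H$ form a finite subset of $Y$. Consequently
\begin{equation}\label{e:perm}
\text{$g$ permutes }\{x\in X:G_x=H\}\subseteq Y\text{ whenever }s(H)=0\,.
\end{equation}

(1) That $\ell(x)$ is a $G_x$-link follows from \eqref{e:test}. Let $s(G_x)=0$. By \eqref{e:perm}, $x=yg$ for some $y\in Y$. If $y\in I$, then $xq=x$ by \eqref{e:test}, and the entries of $\ell(x)$ are equal. Otherwise $(y,yghe)$ and $(y,ygqhe)$ are twists, and hence so is $\ell(x)=(yghe,ygqhe)$.

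(2) For $y\in I$ this is part of \eqref{e:test}. If $y$ is pinned, then $yghe=y=ygqhe$. From $G_y\le G_{ygq}\le G_{ygqhe}$ we get $G_{ygq}=G_y$. By \eqref{e:perm}, $ygq=y'g$ for some $y'\in Y$. Then $y'ghe=ygqhe=yghe$, and $y'=y$ because $ghe$ permutes $Y$.
\end{proof}

\begin{prop}\label{p:nec}
If $D_{P,I}$ is an inner domain, then $(P,I)$ is admissible.
\end{prop}
\begin{proof}
Write $D_{P,I}=\bigcap_{n=1}^N E(g_n,h_n,q_n)$. Each of these triples is a test. Adjoin to the list the tests $(1,1,g_nh_n)$. By \eqref{e:E}, $D_{P,I}$ then consists of the $a\in S$ with $q_nh_na=h_na$ and $ag_nq_n=ag_n$ for all triples in the enlarged list. Let $\ell_n(x)$ be the links associated with the $n$th triple. Taking $a=ef$, and using Lemma~\ref{l:key}(2) and \eqref{e:core}, we obtain:
\begin{itemize}
\item[($*$)] a $G$-map $f:Y\to J$ whose kernel contains every $\ell_n(x)$ belongs to $\Hom(Q,I)$.
\end{itemize}
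By Lemma~\ref{l:key}(1), every $\ell_n(x)$ is in $R_1$. Hence $\Hom(R_1,J)=\Hom(Q,J)=\Hom(Q,I)$. Comparing kernels gives (A2), and comparing images by means of Lemma~\ref{l:closure} gives (A1).

Let $\kappa$ be infinite, and let $\Lambda$ be the set of all $\ell_n(x)$ with $0<s(G_x)<\kappa$. If $s(H)<\kappa$, then $m_X(H)<\kappa$. Since $G$ is finite, it follows that $|\Lambda|<\kappa$. The set $\Lambda$ is invariant, and by Lemma~\ref{l:key}(1) all other $\ell_n(x)$ lie in $R_\kappa$.

Put $R=R_\kappa^J$, so that $R^J=R\subseteq Q$. Call a block $B$ of $R$ \emph{exceptional} if it contains an entry of a member of $\Lambda$, or if $|J_B|=1$. By Lemma~\ref{l:closure}(ii), two blocks of the second kind with the same stabilizer are equal. So there are fewer than $\kappa$ exceptional blocks. To prove (A3), we show that any other block $B$ of $R$ is a block of $Q$.

Fix $f_0\in\Hom(Q,I)$. For $j\in J_B$, let $f_j$ take the value $kj$ on $kB$, for $k\in G$, and agree with $f_0$ elsewhere. Then $f_j\in\Hom(R,J)$. Its kernel also contains $\Lambda$, because no translate of $B$ contains an entry of a member of $\Lambda$. By ($*$), $Q\subseteq\ker f_j$.

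Now let $C\ne B$ be a block of $R$. If $C=kB$, then Lemma~\ref{l:closure}(i) and $R^J=R$ provide $j\in J_B$ with $kj\ne j$. If $C$ is not a translate of $B$, choose $j\in J_B$ different from $Cf_0$, which is possible as $|J_B|\ge2$. In both cases $Bf_j\ne Cf_j$, so $B$ and $C$ lie in different blocks of $Q$.
\end{proof}

For the converse, we construct tests. Let $Z$ be a $G$-set having $s(H)$ orbits isomorphic to $G/H$ for each conjugacy class of subgroups $H$. By the definition of $s$, there is a $G$-isomorphism $\theta:Y\sqcup Z\to X$. Every orbit of $Z$ is isomorphic to an orbit of $X$, and so admits a $G$-map into $Y$.

Call a set $T\subseteq\End_G(Y)$ \emph{realizable} if $\{ef:f\in T\}$ is an inner domain of $S$. Since $f\mapsto ef$ is injective, finite intersections of realizable sets are realizable.

\begin{lemma}\label{l:build}
The following subsets of $\End_G(Y)$ are realizable:
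\begin{itemize}
\item[\textup{(1)}] $\{f: uf=f=fu\}$, for any $u\in\End_G(Y)$;
\item[\textup{(2)}] $\{f:\ima f\cap O=\varnothing\}$, for any invariant $O\subseteq Y$ that embeds in $Z$;
\item[\textup{(3)}] $\{f:F\subseteq\ker f\}$, for any set $F$ of at most $s(H)$ $H$-links.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r:Y\sqcup Z\to Y$ be a $G$-map fixing $Y$ pointwise, and let $w\in\End_G(Y\sqcup Z)$. Put
\[
g=e\theta,\qquad h=\theta\inv r,\qquad q=\theta\inv w\theta\,.
\]
Then $gh=e$ and $D_e=\{ef:f\in\End_G(Y)\}$. By \eqref{e:E}, $ef\in E(g,h,q)$ if and only if $wrf=rf$ and $w$ fixes $\ima f$ pointwise. So these two conditions define a realizable set. We now choose $r$ and $w$. On orbits not mentioned, $w$ is the identity and $r$ is arbitrary, subject to fixing $Y$.

For (1), let $w$ agree with $u$ on $Y$.

For (2), let $w$ restrict to an embedding of $O$ in $Z$, and let $r$ invert this embedding on its image. Then $wr=r$, and the points of $Y$ fixed by $w$ are those outside $O$.

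For (3), choose points $z_\ell\in Z$, for $\ell\in F$, with stabilizer $H$ and in distinct orbits. For $\ell=(y,y')$, put $z_\ell r=y$ and $z_\ell w=y'$. Then $w$ fixes $Y$ pointwise, and $wrf=rf$ says that $F\subseteq\ker f$.
\end{proof}

\begin{prop}\label{p:suf}
If $(P,I)$ is admissible, then $D_{P,I}$ is an inner domain.
\end{prop}
\begin{proof}
By \eqref{e:core}, we must show that $\Hom(Q,I)$ is realizable. We impose finitely many conditions from Lemma~\ref{l:build} on $f\in\End_G(Y)$, each of which holds throughout $\Hom(Q,I)$.

A twist $(y,y')$ determines an automorphism $ky\mapsto ky'$ of the orbit $Gy$, which moves each point within its block. An orbit has at most $|G|$ automorphisms. Treating all orbits at once, we find automorphisms $u_1,\dots,u_{|G|}$ of $Y$, fixing $I$ pointwise and preserving each block of $Q$, such that every twist has the form $(y,yu_n)$. Impose condition (1) for each $u_n$. Then $\ker f$ contains all twists, and $\ima f$ avoids each $y$ that has a twist $(y,y')$ with $y'\ne y$.

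For each $H$ with $s(H)>0$, use condition (2) to make $\ima f$ avoid the orbits of $Y\setminus I$ isomorphic to $G/H$. If $s(H)$ is infinite, the union of these orbits embeds in $Z$, and one condition suffices. Otherwise there are finitely many of them, and we use one condition for each. At this stage $\ima f\subseteq J$.

For each $H$ with $s(H)>0$, let $\kappa(H)$ be the least infinite cardinal greater than $s(H)$. Let $W_H$ be the set of blocks of $R_{\kappa(H)}^J$ that are not blocks of $Q$. For each $(B,C)\in W_H\times W_H$ such that $B\times C$ contains an $H$-link, choose one such link, and let $F_H$ be the set of chosen links. By (A3), $F_H$ is finite when $s(H)$ is finite, and $|F_H|\le s(H)$ otherwise. So finitely many conditions of type (3) express that $F_H\subseteq\ker f$. Impose these as well.

Let $f$ satisfy all the conditions. We claim that $\ker f$ contains every $H$-link with $s(H)>0$. We use downward induction on $s(H)$, which takes finitely many values. The relation $R_{\kappa(H)}$ is generated by twists and by $H'$-links with $s(H')>s(H)$. Thus $\ker f$ contains $R_{\kappa(H)}$, and hence also $R_{\kappa(H)}^J$. Consider an $H$-link whose entries lie in distinct blocks $B,C$ of $R_{\kappa(H)}^J$. These blocks lie in one block of $Q$, so $B,C\in W_H$. Then $F_H$ contains a link in $B\times C$, and $Bf=Cf$. This proves the claim.

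We conclude that $\ker f$ contains $R_1$, and hence $R_1^J$, which is $Q$ by (A2). The value of $f$ on a block $B$ of $Q$ lies in $J_B$, and so in $I$ by (A1). Therefore $f\in\Hom(Q,I)$.
\end{proof}

We have now assembled the proof of the main theorem.

\begin{theorem}\label{t:main}
Let $G$ be a finite group, let $X$ be a nonempty $G$-set, and let $S=\End_G(X)$.
\begin{itemize}
\item[\textup{(1)}] The nonempty elements of $\Inn(S)$ are precisely the maps $\Phi_{\alpha,\beta}:D_{P,I}\to D_{P',I'}$, where $(P,I)$ is an admissible closed pair and $(\alpha,\beta):(P,I)\to(P',I')$ is a strict isomorphism. The pair $(P',I')$ is then admissible too.
\item[\textup{(2)}] Two such maps $\Phi_{\alpha_1,\beta_1}$ and $\Phi_{\alpha_2,\beta_2}$ are equal if and only if the two isomorphisms have the same source and target, and $(\alpha_1\alpha_2\inv,\beta_1\beta_2\inv)$ is a local translation.
\item[\textup{(3)}] The empty map belongs to $\Inn(S)$ if and only if $S$ has no zero.
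\end{itemize}
\end{theorem}
\begin{proof}
The first sentence of (1) follows from Theorem~\ref{t:algebra}, Lemma~\ref{l:strict} and Propositions~\ref{p:nec} and~\ref{p:suf}. The second holds because $D_{P',I'}$ is the domain of the inverse map. A closed pair is determined by its set $D_{P,I}$, so (2) follows from Lemma~\ref{l:kernel}.

A zero of $S$ lies in every inner domain. Suppose that $S$ has no zero. Choose an idempotent $u\in S$ whose image consists of one orbit of each isomorphism type occurring in $X$. This image is finite, and hence so is $D_u=uSu$. For each $a\in D_u$ there is $p_a\in S$ with $a\notin D_{p_a}$. Then $D_u\cap\bigcap_a D_{p_a}$ is an empty inner domain, and (3) follows from Theorem~\ref{t:normal}.
\end{proof}

The idempotents of $\Inn(S)$ are the identity maps of the inner domains. Two of them are $\mathcal D$-related exactly when some element maps one domain onto the other. The theorem therefore gives the following.

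\begin{cor}
Apart from the class of the empty map, the $\mathcal D$-classes of $\Inn(\End_G(X))$ correspond bijectively to the admissible closed pairs up to strict isomorphism. The maximal subgroup at $(P,I)$ is the group of strict automorphisms of $(P,I)$, modulo those that are local translations.
\end{cor}

For the setting of \cite[\S6]{Inn}, and more generally for nilpotent groups, the criterion becomes shorter.

\begin{cor}
Let $G$ be nilpotent and $X$ finite. A closed pair is admissible if and only if it has no pinned points and $R_1^I=Q$.
\end{cor}
\begin{proof}
A proper subgroup of a nilpotent group is not self-normalizing. So a pinned point $y$ has $G_y=G_{[y]}$, and violates (A1). If there are no pinned points, then $J=I$ and (A1) holds.
\end{proof}

When $G$ acts freely, $\End_G(X)$ is the wreath product of $G$ with a full transformation monoid. For trivial $G$, the next corollary recovers the classification in \cite[Thms.~5.8, 5.9]{Inn}.

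\begin{cor}
Let $G$ act freely on $X$. A pair $(P,I)$ with $|I|\ge2$ is closed if and only if $G$ acts freely on $X/P$. Every isomorphism of pairs is strict, and the local translations are the multiplications by central elements of $G$.

If $X$ is infinite, then all closed pairs are admissible. If $X$ is finite, then a closed pair $(P,I)$ is admissible if and only if $P$ is equality and $I=X$, or some block with at least two points is not contained in $I$.
\end{cor}
\begin{proof}
The set $I_B$ is $I$ if $G_B=1$, and is empty otherwise. So the description of closed pairs follows from Lemma~\ref{l:closure}. Always $\mu(B)=\{1\}$. For a local translation, $\alpha$ is multiplication by some $k$ on all of $I$. This $k$ is unique, so it serves for every block, and it is central because $\alpha$ is equivariant. Conversely, each central element gives a local translation.

Suppose that $s(1)>0$. Then $J=I$, and $R_\kappa=Q$ for $\kappa\le s(1)$, while $|X|<\kappa$ for infinite $\kappa>s(1)$. So the pair is admissible. Suppose that $s(1)=0$, that is, $X$ is finite and $Y=X$. Then $J=X$, and $R_1$ and $R_1^J$ are equality. So (A1) says that $I=X$, and (A2) that $P$ is equality. Finally, as $G$ acts freely on $X/P$, distinct points of a block lie in distinct orbits. Hence, by (C1) and (C2), $Y\ne X$ exactly when some block with at least two points is not contained in $I$.
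\end{proof}

\begin{rem}\label{r:correction}
Local translations cannot be ignored for abelian groups. Let $G$ have order $2$ and act regularly on $X$. Then $S\cong G$, and $\Inn(S)$ consists of the identity and the empty map. With $P$ equality and $I=X$, there are two choices of $(\alpha,\beta)$, and both give the identity map. They are counted separately in \cite[Thm.~6.8]{Inn}, and they remain distinct in the monoid $W(X)$ of \cite[Thm.~6.13]{Inn}, so those statements would give at least three elements. Theorem~\ref{t:main}(2) supplies the missing identification.
\end{rem}

We close the section with two phenomena that do not occur in the cases considered in \cite{Inn}.

\begin{example}
Admissible pairs can have pinned points. Let $G=S_3\times C_2$, let $K=S_3$, and let $H\le K$ have order $2$. Put $X=G/K\sqcup G/H\sqcup G$ and $I=G/K$. Let the blocks of $P$ be the two $K$-orbits on $G/H$ and the two fibres of the natural map $G/K\sqcup G\to G/K$. All blocks have stabilizer $K$, and the pair is closed, with core $Y=G/K\sqcup G/H$.

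Since $s(H)=0$ and $H$ is self-normalizing in $K$, all points of $G/H$ are pinned. None of them is fixed by $K$, so (A1) holds. Since $s(1)=1$, we have $R_1=Q$, and the pair is admissible. If the free orbit is removed from $X$, then $R_1^J$ becomes equality, and the restricted pair is not admissible.
\end{example}

\begin{example}
Condition (A3) does not follow from the other two. Let $K,K'$ be distinct subgroups of order $2$ in $G=C_2\times C_2$, and let $\lambda,\nu$ be infinite cardinals. Let $X$ consist of two fixed points $a,b$, of $\lambda$ free orbits, and of orbits $O_n\cong G/K$ and $O'_n\cong G/K'$ for $n<\nu$. Put $I=\{a,b\}$. Let the blocks of $P$ be $\{b\}$, the sets $O_n\cup O'_n$, and the union of $\{a\}$ with all free orbits.

The pair is closed, a core is obtained by removing the free orbits, and $J=I$. For $\kappa\le\lambda$ we have $R_\kappa=Q$, so (A1) and (A2) hold. For $\kappa>\lambda$, the blocks of $R_\kappa^J$ are the orbits of $Y$, and $\nu$ of them are not blocks of $Q$. Hence $D_{P,I}$ is the domain of a partial inner automorphism if and only if $\nu\le\lambda$.
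\end{example}

\section{The partial inner automorphism monoid of the endomorphism monoid of a vector space}\label{s:V}

Let $V$ be a nonzero vector space over a field. We identify congruences with subspaces, so that $D_{K,I}$ is the set of linear maps $V/K\to I$. The closed pairs are $(V,0)$ and all $(K,I)$ with $K\ne V$ and $I\ne0$.

\begin{theorem}
If $V$ is infinite dimensional, then $\Inn(\End(V))$ consists of the maps $\Phi_{\alpha,\beta}$ for all isomorphisms $(\alpha,\beta):(K,I)\to(K',I')$ of closed pairs. If $V$ is finite dimensional, it consists of those for which $(K,I)=(0,V)$, or $K\ne0$ and $I\ne V$. In both cases, two isomorphisms give the same map if and only if they have the same source and target and differ by a common nonzero scalar factor.
\end{theorem}
\begin{proof}
The empty map does not occur, since $\End(V)$ has a zero. Every isomorphism of pairs lifts: let $g$ agree with $\alpha$ on $I$, choose $xg\in(x+K)\beta$ for $x$ in a basis of a complement of $I$, and define $h$ likewise. By Theorem~\ref{t:algebra}, we have to find the inner domains.

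Let $V$ be infinite dimensional. Fix an isomorphism $\theta:V\oplus V\to V$, and choose $n_1,n_2\in\End(V)$ with $\ima n_1=K$ and $\ker n_2=I$. Define
\[
vg=(v,0)\theta,\qquad (v,w)\theta h=v,\qquad (v,w)\theta q=(v+wn_1,\,vn_2)\theta\,.
\]
Then $gh=1$, and \eqref{e:E} gives $E(g,h,q)=\{a:n_1a=0=an_2\}=D_{K,I}$.

Let $V$ be finite dimensional. Certainly $D_{0,V}=D_1$ is an inner domain. If $K\ne0$ and $I\ne V$, let $n$ run through a basis of the space of linear maps that vanish on $I$ and have image in $K$. Their images span $K$, and their kernels intersect in $I$. As $D_{1+n}=D_{\ima n,\ker n}$, we get $\bigcap_nD_{1+n}=D_{K,I}$.

Now suppose that $(K,I)$ is closed, with $K=0$ or $I=V$. Then $M(K,I)=\{1\}$, so every test has $gh=gqh=1$ by Lemma~\ref{l:test}. In finite dimension this gives $h=g\inv$ and $q=1$, so that $E(g,h,q)=\End(V)$. Thus $D_{K,I}$ is an inner domain only if $(K,I)=(0,V)$.

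Finally, let $(\alpha,\beta)$ be an automorphism of a closed pair other than $(V,0)$, and suppose that $\Phi_{\alpha,\beta}$ is the identity. Applying it to the maps $x\mapsto(x\chi)i$, where $\chi$ is a linear form on $V/K$ and $i\in I$, gives $(x\chi)(i\alpha)=(x\beta\chi)i$ for all $x\in V/K$. Choosing $x\chi=1$ shows that $\alpha$ is a scalar, and then $\beta$ is the same scalar. Conversely, a common scalar acts trivially.
\end{proof}

\section{Problems}\label{s:problems}

In \cite[Problem~7.3]{Inn} it is asked whether $\Inn(S)$ is residually finite whenever $S$ is finitely generated and residually finite. The maps between one-element domains found for left zero semigroups in \cite[Rem.~3.10]{Inn} suggest a counterexample.

\begin{prop}
There is a finitely generated residually finite monoid $S$ for which $\Inn(S)$ is not residually finite.
\end{prop}
\begin{proof}
Let $S$ consist of the translations of $\mathbb Z$ and the constant maps $c_i$, $i\in\mathbb Z$. It is generated by $x\mapsto x\pm1$ and $c_0$, and reduction modulo large integers shows that it is residually finite. Since $D_{c_i}=\{c_i\}$, the map $\varepsilon_{ij}=\phi_{c_j,c_i}$ has domain $\{c_i\}$ and image $\{c_j\}$. A homomorphism from $\Inn(S)$ to a finite semigroup identifies $\varepsilon_{ii}$ with $\varepsilon_{jj}$ for some $i\ne j$. It then identifies $\varepsilon_{00}=\varepsilon_{0i}\varepsilon_{ii}\varepsilon_{i0}$ with $\varepsilon_{0i}\varepsilon_{jj}\varepsilon_{i0}$, which is the empty map.
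\end{proof}

Theorem~\ref{t:algebra} applies to all $G$-sets, but our determination of the inner domains uses the finiteness of $G$. For infinite groups, a block need not have maximal point stabilizers, and cores need not exist.

\begin{que}
Find the inner domains of $\End_G(X)$ when $G$ induces an infinite permutation group on $X$.
\end{que}

For vector spaces the lifting condition is vacuous. This is no longer so for modules, where a homomorphism defined on a submodule need not extend.

\begin{que}
Let $A$ be a finite abelian group. Determine the inner domains of $\End(A)$, and the isomorphisms of closed pairs that lift.
\end{que}

\end{document}
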